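\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{A Generalized It\^o Formula for Lipschitz Functions in Any Dimension and Stochastic Integrals of Local Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional It\^o formula of Feng and Zhao, which uses the local times of the coordinate processes, is proved in every dimension and without any of its bounded variation hypotheses. Only the first derivatives and the mixed second derivatives are assumed to be locally bounded. We then remove the assumption on second derivatives too. Every locally Lipschitz $f$ on $\R^d$ has a Borel gradient $\nabla^*f$ such that, for every semimartingale $X$, the process $f(X)-\int\nabla^*f(X_-)\cdot dX$ has zero continuous quadratic variation. No nondegeneracy of $X$ is needed. Both results rest on a one-sided Hessian inequality, which also defines the Stratonovich integral of every bounded one-form with bounded exterior derivative.
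\end{abstract}

\section{Introduction}

It\^o's formula for nonsmooth functions is well understood in one dimension. Tanaka \cite{Tan} and Meyer \cite{Mey} treated $|x|$ and convex functions by means of local time. Bouleau and Yor \cite{BY} reached Lipschitz functions by integrating against the local time in its space variable. Lowther \cite{Low} proved that, for any real semimartingale $X$ and any locally Lipschitz $f$, the process $f(X)-\int f'(X_-)dX$ has zero continuous quadratic variation. Time dependent functions are considered in \cite{ETZ,Low,Wil}.

In higher dimensions the known results restrict either the process or the function. Sobolev functions are allowed for Brownian motion \cite{FP}, nondegenerate martingales \cite{MN} and certain L\'evy processes \cite{Eis}; see \cite{AC} for a recent pathwise version. For general semimartingales, $f$ is taken to be $C^1$ \cite{RV}, or convex \cite{CP}, or smooth on the two sides of a surface \cite{Pes}; see also \cite{CD}. The obstacle is that a degenerate semimartingale may stay in the null set on which $f$ has no gradient.

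Feng and Zhao \cite{FZ} obtained a formula for any continuous semimartingale in the plane. Let $L_i$ be the local time of $X_i$, and let $X^{i,a}$ be $X$ with its $i$th coordinate replaced by $a$. Their formula is
\begin{align}
f(t,X_t)={}&f(0,X_0)+\int_0^t\partial_t^-f\,ds+\sum_{i=1}^2\int_0^t\nabla_i^-f\,dX_i+\int_0^t\nabla_1^-\nabla_2^-f\,d\br{X_1,X_2}\nonumber\\
&+\sum_{i=1}^2\Big\{\int_\R L_i(t,a)\,d_a\nabla_i^-f(t,X_t^{i,a})-\int_\R\int_0^tL_i(s,a)\,d_{s,a}\nabla_i^-f(s,X_s^{i,a})\Big\}.\label{FZ}
\end{align}
The first derivatives and the mixed derivatives $\partial_t^-\nabla_i^-f$, $\nabla_1^-\nabla_2^-f$ are assumed to be left continuous and locally bounded. In addition, $\nabla_i^-f$ must have locally bounded variation in $x_i$, and $\nabla_1^-\nabla_2^-f$ must have locally bounded variation in $(t,x_1)$, in $(t,x_2)$, and in each space variable at $t=0$.

The aim of this paper is to remove these restrictions. Theorem \ref{T1} gives (\ref{FZ}) in every dimension, with no variation or continuity hypothesis on the derivatives. An example shows that boundedness of the mixed space derivatives cannot be relaxed to any $L^p$ condition, $p<\infty$, if the local time terms are to exist separately. Theorem \ref{T2} shows that the correction terms taken together need no second derivatives at all. It extends Lowther's theorem for Lipschitz functions to all dimensions and all semimartingales, including those with jumps.

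The starting point is the formal identity
\[
\tfrac12\int\partial_i^2f\,d\br{X_i}=\int\partial_if\circ dX_i-\int\partial_if\,dX_i-\tfrac12\sum_{j\ne i}\int\partial_i\partial_jf\,d\br{X_i,X_j}.
\]
The exterior derivative of the one-form $\partial_if\,dx_i$ contains only mixed derivatives. So we need to integrate bounded one-forms with bounded exterior derivative, the flat forms of Whitney \cite{Whi}, along $X$. The pathwise theory of stochastic currents \cite{FGGT} requires smoother forms. In Section 2 we show that the symmetric derivative of a flat form is dominated by a Hessian, up to a bounded error. It\^o's formula then controls the integral from both sides. The generalized It\^o formulae are proved in Section 3.

Several ideas are borrowed. The proof of the Hessian inequality combines an envelope with an estimate of determinants, in the spirit of the Aleksandrov--Krylov estimates \cite{Kry} and of volume bounds on Hermitian manifolds \cite{GL}. It inverts a monotone map, as in \cite{AA}. Differentiability of Lipschitz functions along normal currents is due to Alberti and Marchese \cite{AM}. Normal currents attached to symmetric Dirichlet forms appear in \cite{EM}; for a general semimartingale, the existence of such currents is a main point of our proof. The final passage from differentiability to quadratic variation adapts an argument of \cite{Low}.

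\section{A Hessian inequality and the definition of the local time integrals}

For matrices, write $A:B=\sum A_{ij}B_{ij}$ and $|A|^2=A:A$. Let $\Sigma$ be the set of symmetric positive semidefinite $d\times d$ matrices of trace one. For a vector field $g$ on $\R^d$, let $Dg=(\partial_jg_i)$, and let $e(g)$ and $w(g)$ be the symmetric and antisymmetric parts of $Dg$. Periodic means $\mathbb Z^d$-periodic.

\begin{lem}\label{L1}
Let $0<\eps\le1$. There is $K=K(\eps,d)$ such that, for every $b_0\in\Sigma$ and $\theta>0$, there is $\kappa>0$ with the following property. If $g$ is smooth and periodic, $\|g\|_\infty\le\kappa$ and $\|w(g)\|_\infty\le1$, then there is a smooth periodic function $G$ with $\|G\|_{C^1}\le\theta$ and
\begin{equation}\label{hess}
b:(D^2G-Dg)\ge-2\eps-K|b-b_0|\qquad\text{on }\R^d,\text{ for all }b\in\Sigma.
\end{equation}
\end{lem}

\begin{proof}
Put
\[
\lambda=\frac{\eps}{4d},\qquad K_0=\frac{2^{d+2}}{\eps},\qquad m=K_0+\eps+\lambda,\qquad\eta=\frac{\eps}{4dm},\qquad K=\frac{K_0}{\eta}.
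\]
Let $p(b)=0$ if $|b-b_0|\le\eta$ and $p(b)=K_0$ otherwise, so that $p(b)\le K|b-b_0|$. For symmetric $H$ define
\[
F(H)=\min_{b\in\Sigma}\,(b:H+p(b)).
\]

\medskip\noindent{\bf (A)} \emph{An envelope.} Fix $\delta>0$ and a smooth periodic $g$. Call a periodic function $\varphi$ admissible if it is semiconvex and $F(D^2\varphi-e(g))\ge\delta\varphi$ a.e. The singular part of the Hessian of a semiconvex function is nonnegative. Hence a continuous periodic $\varphi$ is admissible if and only if
\[
b:(D^2\varphi-e(g))+p(b)\ge\delta\varphi\quad\text{in distributions, for every }b\in\Sigma.
\]
By the first description, the admissible class is closed under finite maxima. By the second, it is closed under uniform limits.

The constant $-\|e(g)\|_\infty/\delta$ is admissible. The admissible functions above this constant are uniformly semiconvex, hence equi-Lipschitz. Taking $b=b_0$ and integrating over a period shows that they have nonpositive mean. So there is a greatest admissible function $G$, and its mean is nonpositive.

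Since $e(g)$ is smooth, there is a constant $C$ such that $\frac12(G(\cdot+h)+G(\cdot-h))-C|h|^2$ is admissible for every $h$. By maximality $G$ is semiconcave, so $G\in C^{1,1}$. Moreover,
\begin{equation}\label{eq}
F(D^2G-e(g))=\delta G\qquad\text{a.e.}
\end{equation}
Indeed, suppose the left side is larger at a point $x_0$ where $G$ has a second order Taylor polynomial $q$. Let $\psi=q+\beta(r^2/4-|x-x_0|^2)$. For small $\beta>0$ and then small $r$, the function $\psi$ satisfies the strict inequality on $B(x_0,r)$. It exceeds $G$ at $x_0$ and is below $G$ near the boundary of this ball. Replacing $G$ by $\max(G,\psi)$ on the ball, periodically, contradicts maximality.

Suppose for the rest of this step that $c:=-\delta G\le\eps$. Put
\[
S=D^2G-e(g)+mI,\qquad u(x)=\nabla G(x)-g(x)+mx,\qquad U=Du=S-w(g).
\]
By (\ref{eq}), $S\ge(m-c-K_0)I\ge\lambda I$ a.e. Thus $u$ is a strongly monotone Lipschitz bijection of $\R^d$, and $v=u^{-1}$ is $\lambda^{-1}$-Lipschitz. Monotonicity along coordinate lines gives, for $r>0$,
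\begin{equation}\label{grad}
|\partial_iG(x)|\le r^{-1}\max_\pm|G(x\pm re_i)-G(x)|+2\|g\|_\infty+mr.
\end{equation}
With $r=1$ we get $|\partial_iG|\le m+2\|g\|_\infty$.

\medskip\noindent{\bf (B)} \emph{A determinant inequality.} Assume $c\le\eps$ and $\|w(g)\|_\infty\le1$. Let $\sigma_k$ be the sum of the principal minors of order $k$, with $\sigma_0=1$. In an orthonormal basis in which $S$ is diagonal,
\[
\det U=\sum_{J\subset\{1,\dots,d\}}\det\big((-w(g))_{J\times J}\big)\prod_{i\notin J}S_{ii}.
\]
The minors of $-w(g)$ appearing here lie in $[0,1]$ and vanish when $|J|$ is odd. The same expansion applies to principal submatrices. It shows that, in every orthonormal basis, each principal minor of $U$ is at least the corresponding minor of $S$.

For $b\in\Sigma$, the Cauchy--Schwarz inequality gives $(b:S)(b:S^{-1})\ge1$. Working in a basis in which $b$ is diagonal, we deduce
\[
\det S\le(b:S)(b:\operatorname{cof}S)\le(b:S)(b:\operatorname{cof}U).
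\]
Also $\det U\le\det S+\sum_{k=2}^d\sigma_{d-k}(U)$. Dividing by $\det U$ and writing $N=U^{-1}$, we obtain
\[
1\le(b:S)(b:N)+\sum_{k=2}^d\sigma_k(N).
\]
The symmetric part of $N$ is $N^TSN\ge0$. Choose $b$ to attain the minimum in (\ref{eq}). If $|b-b_0|\le\eta$, then $b:S=m-c$ and $b:N\le(b_0+\eta I):N$. Otherwise $b:S=\lambda+\eps-c$ and $b:N\le\tr N$. In both cases
\begin{equation}\label{det}
1\le(m-c)\,(b_0+\eta I):N+(\lambda+\eps-c)\tr N+\sum_{k=2}^d\sigma_k(N).
\end{equation}
As $u$ is bi-Lipschitz, this holds for a.e.\ $y$ with $N=Dv(y)$ and $c=-\delta G(v(y))$.

\medskip\noindent{\bf (C)} \emph{For each $\delta$ there is $\kappa_\delta>0$ such that $\delta G\ge-\eps$ whenever $\|g\|_\infty\le\kappa_\delta$ and $\|w(g)\|_\infty\le1$.}

Suppose not, and take counterexamples $g_n\to0$ uniformly, with envelopes $G_n$. By maximality, the envelopes of $tg_n$ and $sg_n$ differ by at most $|t-s|\,\|e(g_n)\|_\infty/\delta$. The envelope of the zero field is nonnegative. So, multiplying $g_n$ by a number in $(0,1)$, we may assume that $\min\delta G_n=-\eps$.

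Steps (A) and (B) now apply. Along a subsequence, $G_n\to G$ uniformly, and the inverse maps $v_n$ converge locally uniformly to a Lipschitz map $v$. Minors of the derivatives of equi-Lipschitz maps converge weakly$^*$ in $L^\infty$ under locally uniform convergence \cite[Chapter 8]{Dac}. Therefore (\ref{det}) holds a.e.\ for the limits $v$ and $G$.

Let $\phi_n=G_n+m|x|^2/2$ and $\phi=G+m|x|^2/2$. Since $\nabla\phi_n=u_n+g_n$ and $u_n$ is monotone,
\[
\phi_n(z)\ge\phi_n(v_n(y))+y\cdot(z-v_n(y))-\|g_n\|_\infty|z-v_n(y)|\qquad\text{for all }y,z.
\]
In the limit, $v(y)$ attains the supremum in $\phi^*(y)=\sup_z(y\cdot z-\phi(z))$. Hence the convex function $\phi^*$ is $C^{1,1}$ and $\nabla\phi^*=v$.

Let $x_0$ minimize $G$. Then $\phi^*(y)\le|y|^2/(2m)-G(x_0)$, with equality at $y_0=mx_0$. In particular $v(y_0)=x_0$. We use the following form of Jensen's lemma \cite[Lemma A.3]{CIL}: a maximum point of a $C^{1,1}$ function is a limit of points, avoiding any given null set, at which the Hessian is at most $o(1)I$. It gives points $y_j\to y_0$ at which (\ref{det}) holds and $0\le Dv(y_j)\le(m^{-1}+o(1))I$. Since $c\to\eps$ along these points,
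\[
1\le\frac{(m-\eps)(1+d\eta)}m+\frac{d\lambda}m+\frac{2^d}{m^2}.
\]
This implies $\eps\le d\eta m+d\lambda+2^d/m\le3\eps/4$, a contradiction.

\medskip\noindent{\bf (D)} Let $\|g\|_\infty\le\min(\kappa_\delta,1)$ and $\|w(g)\|_\infty\le1$. Then $G\ge-\eps/\delta$, the mean of $G$ is nonpositive, and $|\partial_iG|\le m+2$. So $\|G\|_\infty\to0$ as $\delta\to\infty$, uniformly in such $g$. In (\ref{grad}), choose $r$ small, then $\delta$ large, then $\kappa$ small. This gives $\|G\|_{C^1}\le\theta$. Admissibility gives (\ref{hess}) in distributions, with $\eps$ in place of $2\eps$. A sufficiently fine mollification of $G$ satisfies (\ref{hess}).
\end{proof}

Let $X=X_0+M+V$ be a continuous semimartingale in $\R^d$, on a filtered space satisfying the usual conditions. Here $M$ is a local martingale and $V$ has finite variation. Write $\br M$ for the matrix of brackets, $Q=\tr\br M$, and $d\br M_s=b_s\,dQ_s$ with $b$ predictable and $\Sigma$-valued. For smooth $g$,
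\[
\int_0^tg(X)\circ dX=\int_0^tg(X)\cdot dX+\frac12\int_0^tDg(X):d\br M.
\]
Uniform convergence on compact time intervals in probability is abbreviated to ucp.

\begin{lem}\label{L2}
Let $g_n$ be smooth vector fields such that $g_n$ and $w(g_n)$ are locally bounded, uniformly in $n$. If $g_n\to0$ in distributions, then $\int g_n(X)\circ dX\to0$ ucp.
\end{lem}

\begin{proof}
By localization and a dilation, we may assume that $|X|\le1/4$ and that $Q$ and the variation of $V$ are bounded. Multiplying by a cutoff, we may assume that the $g_n$ have a common compact support. With $\Gamma$ the fundamental solution of the Laplacian,
\[
g_n=\nabla\phi_n+\tilde g_n,\qquad\phi_n=\sum_j\partial_j\Gamma*g_{n,j},\qquad\tilde g_{n,i}=2\sum_j\partial_j\Gamma*w(g_n)_{ij}.
\]
Since $\nabla\Gamma$ is locally integrable, $\phi_n$ and $\tilde g_n$ tend to zero locally uniformly. Also $w(\tilde g_n)=w(g_n)$. The gradient contributes $\phi_n(X_t)-\phi_n(X_0)$, which tends to zero. We cut off $\tilde g_n$ inside $\{|x|<1/2\}$, extend it periodically and multiply by a constant. This reduces the lemma to periodic $g_n$ with $\|g_n\|_\infty\to0$ and $\|w(g_n)\|_\infty\le1$. The It\^o integrals then tend to zero.

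Fix $t$ and $\eps$, and take $K$ from Lemma \ref{L1}. Choose a simple predictable $\Sigma$-valued process $\hat b$, with finitely many values and finitely many deterministic jump times, such that
\[
E\int_0^t|b_s-\hat b_s|\,dQ_s\le\eps/K.
\]
For each value $b_0$ of $\hat b$ and all large $n$, Lemma \ref{L1} gives $G_n$ satisfying (\ref{hess}) for $g_n$, with $\|G_n\|_{C^1}\to0$. Let $[r,r']$ lie in one of the time intervals of $\hat b$. On the event that $\hat b=b_0$ there, It\^o's formula gives
\[
\int_r^{r'}Dg_n(X):d\br M\le2\Big(G_n(X_{r'})-G_n(X_r)-\int_r^{r'}\nabla G_n(X)\cdot dX\Big)+\int_r^{r'}(2\eps+K|b-\hat b|)\,dQ.
\]
The first term on the right tends to zero in $L^1$, uniformly in $r'$. Sum over the finitely many intervals and values, and repeat the argument for $-g_n$. We obtain
\[
\limsup_{n\to\infty}E\sup_{s\le t}\Big|\int_0^sDg_n(X):d\br M\Big|\le\eps\,(2EQ_t+1).
\]
As $\eps$ is arbitrary, the lemma follows.
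\end{proof}

\begin{defi}\label{D1}
A vector field $g$ is called flat if $g$ and the distribution $w(g)$ belong to $L^\infty_{loc}$. For flat $g$ we set
\[
\int_0^tg(X)\circ dX=\lim_{n\to\infty}\int_0^tg_n(X)\circ dX\qquad(\text{ucp}).
\]
Here $g_n$ is any smooth sequence converging to $g$ in distributions, with $g_n$ and $w(g_n)$ locally bounded uniformly in $n$.
\end{defi}

Mollification provides such a sequence. Lemma \ref{L2}, applied to differences, shows that the limit exists and does not depend on the sequence. In particular, the integral is unchanged if $g$ is modified on a Lebesgue null set, even one in which $X$ stays forever.

We now pass to local times. Put $Y_s=(s,X_s)$ and $C_s=s+Q_s+\operatorname{Var}_sV$. As in \cite{FZ}, normalize $L_i$ so that the occupation density of $X_i$ is $2L_i$. For smooth $h$ on $\R^{1+d}$ define
\begin{equation}\label{I}
I^i_t(h)=\int_\R\int_0^t\partial_ih(s,X^{i,a}_s)\,d_sL_i(s,a)\,da=\frac12\int_0^t\partial_ih(Y_s)\,d\br{M_i}_s.
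\end{equation}
Integration by parts in $s$ gives
\[
I^i_t(h)=\int_\R L_i(t,a)\,d_ah(t,X_t^{i,a})-\int_\R\int_0^tL_i(s,a)\,d_s\big[\partial_ih(s,X_s^{i,a})\big]\,da,
\]
which is the expression in braces in (\ref{FZ}).

Let $\mathcal V_i$ consist of the locally bounded Borel functions $h$, given together with locally bounded Borel versions of the distributional derivatives $\partial_jh$, $j\ne i$, for which there are smooth $h_n$ such that:
\begin{itemize}
\item $h_n\to h$ in distributions, and $h_n$, $\partial_th_n$, $\partial_jh_n$ ($j\ne i$) are locally bounded uniformly in $n$;
\item almost surely, $h_n(Y_s)\to h(Y_s)$ and $\partial_jh_n(Y_s)\to\partial_jh(Y_s)$ ($j\ne i$) for $dC$-a.e.\ $s$.
\end{itemize}
No derivative or variation in the variable $x_i$ is involved.

\begin{prop}\label{P1}
For $h\in\mathcal V_i$, the local time integrals $I^i(h_n)$ converge ucp to a continuous adapted process $I^i(h)$. The limit is independent of the sequence $h_n$, and
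\begin{equation}\label{parts}
I^i_t(h)=\int_0^th(Y)\circ dX_i-\int_0^th(Y)\,dX_i-\frac12\sum_{j\ne i}\int_0^t\partial_jh(Y)\,d\br{M_i,M_j}.
\end{equation}
\end{prop}

\begin{proof}
The identity holds for each $h_n$. The entries of $w(h_ne_i)$ on $\R^{1+d}$ involve only $\partial_th_n$ and $\partial_jh_n$, $j\ne i$. So the first term on the right converges by Definition \ref{D1}, applied to $Y$. The other terms converge by dominated convergence.
\end{proof}

For $d=1$ and $h$ independent of time, $I^1(h)$ is the Bouleau--Yor integral $-\int h(a)\,d_aL_1(t,a)$.

\section{The generalized It\^o formula in $d$-dimensional space}

We consider the following conditions on $f:\R^{1+d}\to\R$. A function given only for $t\ge0$ is extended evenly in $t$.

\medskip
\emph{Condition (i)} $f$ is locally Lipschitz.

\smallskip
\emph{Condition (ii)} The distributions $\partial_t\partial_if$ and $\partial_i\partial_jf$, $i\ne j$, belong to $L^\infty_{loc}$.

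\medskip
Fix a smooth probability density $\rho$ with compact support in the closed positive orthant, and let $f_n$ be the mollification of $f$ by $\rho$ at scale $1/n$. A function $\Phi$ is called left continuous if $\Phi(y')\to\Phi(y)$ as $y'\to y$ with every coordinate of $y'$ below that of $y$. The mollifications of a locally bounded left continuous function converge to it at every point.

\begin{thm}\label{T1}
Let $d\ge1$, let $f$ satisfy (i) and (ii), and let $X$ be any continuous semimartingale in $\R^d$. There are locally bounded Borel versions of $\partial_tf$, $\partial_if$ and $\partial_i\partial_jf$ ($i\ne j$) such that $\partial_if\in\mathcal V_i$ and, almost surely for all $t$,
\begin{align}
f(t,X_t)={}&f(0,X_0)+\int_0^t\partial_tf(s,X_s)\,ds+\sum_{i=1}^d\int_0^t\partial_if(s,X_s)\,dX_i(s)\nonumber\\
&+\sum_{i=1}^dI^i_t(\partial_if)+\sum_{i<j}\int_0^t\partial_i\partial_jf(s,X_s)\,d\br{M_i,M_j}_s.\label{main}
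\end{align}
In general the versions depend on $X$. If these derivatives have versions that are left continuous for $t>0$, then those versions serve for every $X$, and $I^i(\partial_if)=\lim_nI^i(\partial_if_n)$.
\end{thm}

\begin{proof}
{\bf (A)} Let $\Phi_n$ be the vector with components $\partial_tf_n$, $\partial_if_n$ and $\partial_i\partial_jf_n$, $i\ne j$. By (i) and (ii), the $\Phi_n$ and $\partial_t\partial_if_n$ are locally bounded uniformly in $n$. In the left continuous case, $\Phi_n$ converges to the given versions at every point with $t>0$, and we put $\tilde f_n=f_n$.

In general, take a finite measure $\nu$ with respect to which both Lebesgue measure and the measure
\[
B\mapsto E\int_0^\infty1_B(Y_s)e^{-C_s}\,dC_s
\]
are absolutely continuous. Apply weak compactness in $L^2(\nu)$ on balls, Mazur's lemma and a diagonal argument. This gives convex combinations $\tilde f_n$ of $f_n,f_{n+1},\dots$ for which the corresponding vectors converge $\nu$-a.e. Define the versions to be the limits, and to be zero where convergence fails. In both cases, the sequence $\partial_i\tilde f_n$ shows that $\partial_if\in\mathcal V_i$.

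\medskip\noindent{\bf (B)} By the classical It\^o formula and (\ref{I}), formula (\ref{main}) holds for $\tilde f_n$. Each term $I^i(\partial_i\tilde f_n)$ converges by Proposition \ref{P1}. All the other terms converge by dominated convergence.
\end{proof}

In \cite{FZ} the left derivatives are taken to agree with the distributional ones. Conditions (i), (ii) and (iv) of that paper then put $f$ in the left continuous case of Theorem \ref{T1}. Step (E) of its proof identifies the braces in (\ref{FZ}) with $\lim_nI^i(\partial_if_n)$. Thus Theorem \ref{T1} contains (\ref{FZ}), with the variation conditions (iii) and (v) of \cite{FZ} deleted. For instance, it applies to $\int_0^{x_1}\!\int_0^{x_2}\psi$ for any bounded Borel $\psi$.

Boundedness of the mixed space derivatives cannot be weakened to local $L^p$ integrability. Let $B$ be a Brownian motion, $X=(B,B)$ and $f=|x_1-x_2|^q$ with $1<q<2$. Then $f$ is convex and $C^1$, and $\partial_1\partial_2f\in L^p_{loc}$ for all $p<1/(2-q)$. But by scaling,
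\[
I^1_t(\partial_1f_n)=c\,n^{2-q}\,t\longrightarrow\infty\qquad(t>0)
\]
for some $c>0$. We do not know whether the bound on $\partial_t\partial_if$ is needed for the separate terms to exist.

\medskip
We now discard condition (ii) altogether. Time can be treated as a coordinate of the semimartingale, so let $f$ be locally Lipschitz on $\R^d$. Average the mollifications over scales:
\[
\bar f_N=\frac1N\sum_{k=1}^Nf_{2^k}.
\]
Define $\nabla^*f(x)$ to be the lexicographically largest cluster point of $\nabla\bar f_N(x)$ as $N\to\infty$. This is a locally bounded Borel function, defined without reference to any process. It equals $\nabla f$ wherever $f$ is differentiable. If $\nabla f$ has a left continuous version, then $\nabla^*f$ is that version.

\begin{lem}\label{L3}
Let $f$ and $\gamma:[0,1]\to\R^d$ be Lipschitz. Then $\nabla\bar f_N(\gamma(t))\cdot\dot\gamma(t)\to(f\circ\gamma)'(t)$ for a.e.\ $t$.
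\end{lem}

\begin{proof}
The functions $z_k=((f_{2^k}-f)\circ\gamma)'$ are uniformly bounded. Let $\mathcal E_k$ be conditional expectation on the dyadic intervals of length $2^{-k}$. Fix $j$ and let $k>j$.

Since $\|f_{2^k}-f\|_\infty\le C2^{-k}$, we have $|\mathcal E_{k-j}z_k|\le C2^{-j}$. Since $\|D^2f_{2^k}\|_\infty\le C2^k$, the function $\nabla f_{2^k}\circ\gamma$ varies by at most $C2^{-j}$ on intervals of length $2^{-k-j}$. Martingale convergence for $\dot\gamma$ and $(f\circ\gamma)'$ therefore gives
\[
\limsup_{k\to\infty}|z_k-\mathcal E_{k+j}z_k|\le C2^{-j}\qquad\text{a.e.}
\]
Finally, $(\mathcal E_{k+j}-\mathcal E_{k-j})z_k$ is the sum of the $2j$ sequences $(\mathcal E_{k+l}-\mathcal E_{k+l-1})z_k$, $-j<l\le j$. Each is a bounded martingale difference sequence in $k$, so its averages tend to zero a.e. Hence $\limsup_N|N^{-1}\sum_{k\le N}z_k|\le C2^{-j}$ a.e., and we let $j\to\infty$.
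\end{proof}

We shall use Smirnov's decomposition theorem \cite{Smi} in the following form. Let $\tau\nu$ be a finite vector measure on $\R^d$ whose divergence is a finite measure. Then there is a measure $\pi$ on Lipschitz curves $\gamma:[0,1]\to\R^d$ such that
\begin{equation}\label{smi}
\tau\nu=\int\gamma_\#(\dot\gamma\,dt)\,d\pi(\gamma),\qquad|\tau|\nu=\int\gamma_\#(|\dot\gamma|\,dt)\,d\pi(\gamma).
\end{equation}
In particular, for a.e.\ $(\gamma,t)$ with $\dot\gamma(t)\ne0$, the vector $\dot\gamma(t)$ is a positive multiple of $\tau(\gamma(t))$. A Borel set is called purely unrectifiable if it meets every Lipschitz curve in a set of zero length.

\begin{lem}\label{L4}
Let $\mu$ be a finite, compactly supported measure on $\R^d$ with values in the symmetric positive semidefinite matrices. Suppose that
\begin{equation}\label{divdiv}
\Big|\int D^2G:d\mu\Big|\le C\|G\|_{C^1}\qquad\text{for all smooth }G.
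\end{equation}
Then $\mu=\alpha\nu$ for a finite positive measure $\nu$, and there is a Borel family of subspaces $T(x)$ containing the range of $\alpha(x)$, with the following properties.
\begin{itemize}
\item[(a)] If $f$ is Lipschitz, then for $\nu$-a.e.\ $x$ and all $y\in T(x)$,
\[
\nabla\bar f_N(x)\cdot y\to\nabla^*f(x)\cdot y,\qquad f(x+y)-f(x)-\nabla^*f(x)\cdot y=o(|y|)\quad(y\to0).
\]
\item[(b)] On any purely unrectifiable set, $T(x)=\{0\}$ for $\nu$-a.e.\ $x$.
\end{itemize}
\end{lem}

\begin{proof}
{\bf (A)} There is a closed ball $B$ such that, for all smooth vector fields $g$,
\begin{equation}\label{iso}
\Big|\int Dg:d\mu\Big|\le C'\sup_B\,(|g|+|w(g)|).
\end{equation}
To see this, dilate so that $\mu$ is carried by $\{|x|\le1/4\}$. Cut off $g$ inside $B=\{|x|\le1/2\}$ and extend it periodically. Multiply it by a constant to meet the bounds of Lemma \ref{L1}, with $\eps=\theta=1$ and any fixed $b_0$. Integrating (\ref{hess}) against $\mu$, for $g$ and for $-g$, and using (\ref{divdiv}), we get (\ref{iso}).

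By the Hahn--Banach and Riesz theorems, there are a vector measure $\zeta$ and an antisymmetric matrix measure $\omega$, both finite and carried by $B$, such that
\[
\int Dg:d(\mu-\omega)=\int g\cdot d\zeta\qquad\text{for all smooth }g.
\]
Thus the divergence of each row of $\mu-\omega$ is a finite measure. Put $\nu=|\mu|+|\omega|$, $\mu=\alpha\nu$ and $\omega=\beta\nu$. Let $\tau_1,\dots,\tau_d$ be the rows of $\alpha-\beta$, and let $T(x)$ be their span at $x$.

If $\xi\perp T(x)$, then $\xi\cdot\alpha(x)\xi=\xi\cdot(\alpha(x)-\beta(x))\xi=0$. By positivity, $\alpha(x)\xi=0$. So the range of $\alpha(x)$ lies in $T(x)$. Assertion (b) follows from the second identity in (\ref{smi}), applied to each $\tau_i$.

\medskip\noindent{\bf (B)} Let $f$ be Lipschitz. Wherever $\gamma$ and $f\circ\gamma$ are differentiable, $f$ has the two-sided directional derivative $(f\circ\gamma)'(t)$ at $\gamma(t)$ in the direction $\dot\gamma(t)$. By (\ref{smi}) and Lemma \ref{L3}, for $\nu$-a.e.\ $x$ and each $i$,
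\begin{equation}\label{dir}
\lim_{r\to0}\frac{f(x+r\tau_i(x))-f(x)}r=\lim_{N\to\infty}\nabla\bar f_N(x)\cdot\tau_i(x)=\nabla^*f(x)\cdot\tau_i(x).
\end{equation}
This gives the first part of (a).

The second part now follows from \cite{AM}; we include a short proof. We show by induction on $k$ that, for $\nu$-a.e.\ $x$,
\begin{equation}\label{ind}
f\Big(x+\sum_{i\le k}r_i\tau_i(x)\Big)=f(x)+\sum_{i\le k}r_i\nabla^*f(x)\cdot\tau_i(x)+o(|r|).
\end{equation}
For $k=1$ this is (\ref{dir}). Assume it for $k-1$. By the theorems of Egorov and Lusin, it holds uniformly on a compact set $\Lambda$ of nearly full measure, on which $\nabla^*f$ and the $\tau_i$ are continuous.

Apply (\ref{dir}) to the Lipschitz function $\operatorname{dist}(\cdot,\Lambda)$. Its two-sided derivative along $\tau_k$ exists at $\nu$-a.e.\ $x\in\Lambda$, and it must vanish. So there is $x'\in\Lambda$ with $x'=x+r_k\tau_k(x)+o(|r|)$. The left side of (\ref{ind}) then equals
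\[
f\Big(x'+\sum_{i<k}r_i\tau_i(x')\Big)+o(|r|)=f(x')+\sum_{i<k}r_i\nabla^*f(x)\cdot\tau_i(x)+o(|r|).
\]
By (\ref{dir}), $f(x')=f(x)+r_k\nabla^*f(x)\cdot\tau_k(x)+o(|r|)$. This completes the induction, and the case $k=d$ proves (a).
\end{proof}

Following \cite{Low}, a c\`adl\`ag process $Z$ has \emph{zero continuous quadratic variation} if its sums of squared increments converge ucp to $\sum_{s\le t}(\Delta Z_s)^2$ along all sequences of stopping time partitions with mesh tending to zero. We use two facts from \cite[Lemmas 1.5 and 2.3]{Low}.

First, such a process has zero continuous covariation with every process that has a quadratic variation. In particular, these processes form a vector space. Second, $Z$ is such a process if, for all $t,\eps'>0$,
\begin{equation}\label{crit}
\inf_{\mathcal S}\ \limsup_{\text{mesh}\to0}P\Big({\sum_l}'(\delta_lZ)^2>\eps'\Big)=0.
\end{equation}
Here $\mathcal S$ ranges over locally finite measurable random sets of times, and $\delta_lZ$ is the increment over the $l$th interval. The sum $\sum'$ runs over the intervals that end before $t$ and contain no point of $\mathcal S$.

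\begin{thm}\label{T2}
Let $f:\R^d\to\R$ be locally Lipschitz, and let $X$ be any c\`adl\`ag semimartingale in $\R^d$. Then
\begin{equation}\label{lip}
f(X_t)=f(X_0)+\int_0^t\nabla^*f(X_{s-})\cdot dX_s+A_t,
\end{equation}
where $A$ has zero continuous quadratic variation. If $X=X_0+M+V$ is continuous, then $A$ is continuous, has zero quadratic variation, and
\begin{equation}\label{rem}
A_t=\lim_{N\to\infty}\Big\{\frac12\int_0^tD^2\bar f_N(X):d\br M+\int_0^t(\nabla\bar f_N-\nabla^*f)(X)\cdot dV\Big\}\qquad(\text{ucp}).
\end{equation}
\end{thm}

\begin{proof}
{\bf (A)} Fix $t$. By stopping just before suitable stopping times \cite[Chapter IV]{Pro}, we may assume that $X$ is bounded and is the sum of a square integrable martingale and a process of square integrable variation. We may also assume that $f$ is globally Lipschitz, with constant $\ell$.

Write $X=X_0+M+J$, where $M$ is the continuous martingale part, and put $Q=\tr\br M$ and $\xi=\nabla^*f$. Define a matrix measure $\mu$ by
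\[
\int\Psi:d\mu=E\Big[\int_0^t\Psi(X_{s-}):d\br M_s+2\sum_{s\le t}\int_0^1(1-r)\,\Psi(X_{s-}+r\Delta X_s):\Delta X_s\Delta X_s^T\,dr\Big].
\]
It is finite, compactly supported and positive semidefinite. The formulae of It\^o and Taylor give
\[
\int D^2G:d\mu=2E\Big[G(X_t)-G(X_0)-\int_0^t\nabla G(X_{s-})\cdot dX_s\Big],
\]
so (\ref{divdiv}) holds. Take $\nu$ and $T(x)$ from Lemma \ref{L4}, and let $\Pi(x)$ be the orthogonal projection onto $T(x)^\perp$. Then $\int\Pi:d\mu=0$, and hence
\begin{equation}\label{tan}
\int_0^t\Pi(X_{s-}):d\br M_s=0\qquad\text{a.s.}
\end{equation}
Also the measure $\chi(B)=E\int_0^t1_B(X_{s-})\,dQ_s$ is absolutely continuous with respect to $\nu$.

\medskip\noindent{\bf (B)} Fix $0<\eps<1$. By Lemma \ref{L4}(a) and the theorems of Egorov and Lusin, there are $r>0$ and a compact set $\Lambda$ with $\chi(\Lambda^c)<\eps$, on which $\xi$ and $\Pi$ are continuous and
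\begin{equation}\label{unif}
|f(x+y)-f(x)-\xi(x)\cdot y|\le\eps|y|+2\ell\,|\Pi(x)y|\qquad(x\in\Lambda,\ |y|\le r).
\end{equation}
Here we split $y$ into its components in $T(x)$ and $T(x)^\perp$, and use the Lipschitz bound on the second.

We verify (\ref{crit}) for $Z=f(X)-\int\xi(X_-)\cdot dM$. Let $\mathcal S$ be the set of times at which $|\Delta X|>\vartheta$, where $0<\vartheta<r$. Take a sequence of partitions with mesh tending to zero. Divide each interval at the first time in it at which $X\in\Lambda$, if there is one. The sum in (\ref{crit}) is at most twice the sum for the refined partition, so it suffices to treat the latter.

Denote the points of the refined partition by $s_l$. If $X_{s_l}\notin\Lambda$, then $X$ stays outside $\Lambda$ on $[s_l,s_{l+1})$. Put
\[
(\xi_l,\Pi_l)=\begin{cases}(\xi(X_{s_l}),\Pi(X_{s_l}))&\text{if }X_{s_l}\in\Lambda,\\(0,I)&\text{otherwise.}\end{cases}
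\]
Almost surely, once the mesh is small enough, $|\delta_lX|\le r$ on all the intervals in $\sum'$. On these intervals, (\ref{unif}) and the Lipschitz bound give
\begin{equation}\label{inc}
|\delta_lZ|\le\eps|\delta_lM|+2\ell\,|\Pi_l\delta_lM|+\Big|\int_{s_l}^{s_{l+1}}(\xi_l-\xi(X_{s-}))\cdot dM_s\Big|+(3\ell+1)|\delta_lJ|.
\end{equation}

\medskip\noindent{\bf (C)} Let $\hat\xi$ and $\hat\Pi$ be the predictable processes equal to $\xi_l$ and $\Pi_l$ on $(s_l,s_{l+1}]$. By the It\^o isometry, the expected sum of squares of the first three terms in (\ref{inc}), over all intervals cut off at $t$, is at most
\[
\eps^2EQ_t+4\ell^2E\int_0^t\hat\Pi_s:d\br M_s+E\int_0^t|\hat\xi_s-\xi(X_{s-})|^2\,dQ_s.
\]
For $dQ$-a.e.\ $s$, the path is continuous at $s$ and $s$ is not a point of any of the partitions. If also $X_s\in\Lambda$, then the left endpoint $s_l$ of the interval containing $s$ satisfies $X_{s_l}\in\Lambda$, and $X_{s_l}\to X_s$. Hence $\hat\xi_s\to\xi(X_s)$ and $\hat\Pi_s\to\Pi(X_s)$. By (\ref{tan}) and dominated convergence, the upper limit of the last display is at most
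\[
\eps^2EQ_t+8\ell^2\chi(\Lambda^c)\le\eps\,(EQ_t+8\ell^2).
\]

The semimartingale $J$ has no continuous martingale part. So $\sum'|\delta_lJ|^2$ is asymptotically bounded in probability by $\sum_{s\le t}|\Delta X_s|^21_{\{|\Delta X_s|\le\vartheta\}}$, which tends to zero with $\vartheta$. Choosing first $\eps$ and then $\vartheta$ small proves (\ref{crit}).

The semimartingale $\int\xi(X_-)\cdot dJ$ also has zero continuous quadratic variation. Therefore so does $A=Z-f(X_0)-\int\xi(X_-)\cdot dJ$.

\medskip\noindent{\bf (D)} Let $X$ be continuous. By (\ref{tan}), the range of $d\br M_s/dQ_s$ lies in $T(X_s)$ for $dQ\,dP$-a.e.\ $(s,\omega)$. Lemma \ref{L4}(a) and dominated convergence then give
\[
\int\nabla\bar f_N(X)\cdot dM\longrightarrow\int\nabla^*f(X)\cdot dM\qquad(\text{ucp}).
\]
Now (\ref{rem}) follows from It\^o's formula for $\bar f_N$.
\end{proof}

Applied to $(t,X_t)$, Theorem \ref{T2} covers every time dependent function satisfying condition (i) alone. In the left continuous case of Theorem \ref{T1}, it shows that $\sum_iI^i(\partial_if)$ has zero quadratic variation. For $d=1$, \cite[Theorem 1.4]{Low} allows rougher dependence on time when one-sided space derivatives exist everywhere; we have not extended that part.

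Finally, we record the chain rule for brackets, and a substitute in $\R^d$ for the fact that the bracket of a real semimartingale does not grow while the process is in a Lebesgue null set.

\begin{cor}
Let $X$ be a semimartingale in $\R^d$ with continuous martingale part $M$.
\begin{itemize}
\item[(i)] If $f$ and $g$ are locally Lipschitz, then the covariation of $f(X)$ and $g(X)$ exists, and its continuous part is
\[
\sum_{i,j=1}^d\int_0^t\nabla_i^*f(X_{s-})\,\nabla_j^*g(X_{s-})\,d\br{M_i,M_j}_s.
\]
\item[(ii)] If $B\subset\R^d$ is a purely unrectifiable Borel set, then $\int_0^\infty1_B(X_s)\,d\br{M_i}_s=0$ a.s.\ for every $i$.
\end{itemize}
\end{cor}

\begin{proof}
Part (i) follows from (\ref{lip}) and the first fact quoted from \cite{Low}. For (ii), localize as in step (A) of the last proof. By Lemma \ref{L4}(b), $\Pi=I$ at $\nu$-a.e.\ point of $B$, and the claim follows from (\ref{tan}).
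\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AA} G. Alberti and L. Ambrosio, A geometrical approach to monotone functions in $\R^n$, \emph{Math. Z.} 230 (1999), 259--316.
\bibitem{AM} G. Alberti and A. Marchese, On the differentiability of Lipschitz functions with respect to measures in the Euclidean space, \emph{Geom. Funct. Anal.} 26 (2016), 1--66.
\bibitem{AC} A. Ananova and R. Cont, A pathwise It\^o formula for weakly differentiable functions, arXiv:2608.07365.
\bibitem{BY} N. Bouleau and M. Yor, Sur la variation quadratique des temps locaux de certaines semimartingales, \emph{C. R. Acad. Sci. Paris} 292 (1981), 491--494.
\bibitem{CD} C. Cai and T. De Angelis, A change of variable formula with applications to multi-dimensional optimal stopping problems, arXiv:2104.05835.
\bibitem{CP} E. Carlen and P. Protter, On semimartingale decompositions of convex functions of semimartingales, \emph{Illinois J. Math.} 36 (1992), 420--427.
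\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, \emph{Bull. Amer. Math. Soc.} 27 (1992), 1--67.
\bibitem{Dac} B. Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.
\bibitem{Eis} N. Eisenbaum, Local time-space stochastic calculus for L\'evy processes, \emph{Stochastic Process. Appl.} 116 (2006), 757--778.
\bibitem{ETZ} K. D. Elworthy, A. Truman and H. Z. Zhao, Generalized It\^o formulae and space-time Lebesgue--Stieltjes integrals of local times, \emph{S\'eminaire de Probabilit\'es XL}, Springer, 2007.
\bibitem{EM} S. Eriksson-Bique and M. Murugan, Martingale and analytic dimensions, arXiv:2609.38583.
\bibitem{FZ} C. Feng and H. Zhao, A generalized It\^o's formula in two-dimensions and stochastic Lebesgue--Stieltjes integrals, arXiv:math/0505196; \emph{Electron. J. Probab.} 12 (2007). Conditions and steps are numbered as in the preprint.
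\bibitem{FGGT} F. Flandoli, M. Giaquinta, M. Gubinelli and V. M. Tortorelli, On a relation between stochastic integration and geometric measure theory, arXiv:math/0211458.
\bibitem{FP} H. F\"ollmer and P. Protter, On It\^o's formula for multidimensional Brownian motion, \emph{Probab. Theory Related Fields} 116 (2000), 1--20.
\bibitem{GL} V. Guedj and C. H. Lu, Quasi-plurisubharmonic envelopes 2: bounds on Monge--Amp\`ere volumes, \emph{Algebr. Geom.} 9 (2022), 688--713.
\bibitem{Kry} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.
\bibitem{Low} G. Lowther, Nondifferentiable functions of one-dimensional semimartingales, \emph{Ann. Probab.} 38 (2010), 76--101.
\bibitem{Mey} P.-A. Meyer, Un cours sur les int\'egrales stochastiques, \emph{S\'eminaire de Probabilit\'es X}, Springer, 1976.
\bibitem{MN} S. Moret and D. Nualart, Generalization of It\^o's formula for smooth nondegenerate martingales, \emph{Stochastic Process. Appl.} 91 (2001), 115--149.
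\bibitem{Pes} G. Peskir, A change-of-variable formula with local time on surfaces, \emph{S\'eminaire de Probabilit\'es XL}, Springer, 2007.
\bibitem{Pro} P. Protter, \emph{Stochastic Integration and Differential Equations}, 2nd ed., Springer, 2004.
\bibitem{RV} F. Russo and P. Vallois, It\^o formula for $C^1$-functions of semimartingales, \emph{Probab. Theory Related Fields} 104 (1996), 27--41.
\bibitem{Smi} S. K. Smirnov, Decomposition of solenoidal vector charges into elementary solenoids, and the structure of normal one-dimensional flows, \emph{St. Petersburg Math. J.} 5 (1994), 841--867.
\bibitem{Tan} H. Tanaka, Note on continuous additive functionals of the 1-dimensional Brownian path, \emph{Z. Wahrsch. Verw. Gebiete} 1 (1963), 251--257.
\bibitem{Whi} H. Whitney, \emph{Geometric Integration Theory}, Princeton University Press, 1957.
\bibitem{Wil} D. Wilson, The local time-space integral and stochastic differential equations, arXiv:1812.07566.
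\end{thebibliography}

\end{document}
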